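\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{palatino}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\hop}{hop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Light Spanners with Few Hops, One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore and Milenkovi\'c [ICALP'25] proved that every $n$-point tree metric has a $1$-spanner with hop-diameter $k$ and lightness $O(kn^{2/k})$, for all $k\ge1$. Their proof combines a tree separator lemma, a centroid decomposition, and a two-parameter recurrence that is solved range by range.

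We give a short, self-contained proof, with the explicit bound $16kn^{2/k}$. The construction repeatedly eliminates a cheapest vertex of degree at most two. Its analysis is one application of the Cauchy--Schwarz inequality and the sum $\sum_{j>m}j^{-2}\le 1/m$. We also give short proofs of the two companion results. The bound for doubling metrics follows directly from nets, without light tree covers. The lower bound $\Omega(kn^{2/k})$ follows from a counting inequality for all $k=O(\log n)$, which is the whole range in which it holds.
\end{abstract}

\section{Introduction}

Consider a metric space $M_X=(X,\delta_X)$ with $n$ points, and a graph $H$ on $X$ in which each edge weighs the distance between its endpoints. The graph is a \emph{$t$-spanner with hop-diameter $k$} if all $u,v\in X$ are joined in $H$ by a path that has at most $k$ edges and length at most $t\cdot\delta_X(u,v)$. Its \emph{lightness} is its total weight divided by the weight of a minimum spanning tree (MST) of $M_X$. We are interested in two classes of metrics. A tree $T$ with positive edge weights induces the \emph{tree metric} $M_T=(V(T),\delta_T)$, for which $T$ itself is an MST. A metric has \emph{doubling dimension} at most $d$ if, for every $r$, each ball of radius $2r$ is covered by at most $2^d$ balls of radius $r$.

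Exact spanners with few hops for trees go back to Chazelle~\cite{Cha87} and to Alon and Schieber~\cite{AS87}, whose aim was to use few edges. For Euclidean point sets, Arya et al.~\cite{ADMSS95} obtained $(1+\eps)$-spanners whose hop-diameter and lightness are both $O(\log n)$, and Dinitz, Elkin and Solomon~\cite{DES10} showed that this pair of bounds is best possible. For a parameter $\rho\ge2$, hop-diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(\rho\log_\rho n)$ were then achieved for tree metrics~\cite{SE14} and for doubling metrics~\cite{ES15}; here $\alpha$ is the inverse Ackermann function. Finally, Bhore and Milenkovi\'c~\cite{BM25} obtained lightness $O(kn^{2/k})$ for each individual $k$.

The main theorem of~\cite{BM25} is the one for trees. Its proof splits the tree by a separator lemma of Filtser and Le~\cite{FL22} and recurses twice: on the separator with $k-2$ hops, and inside each component with $k$ hops. The case $k=2$ has its own centroid construction, and the component size is chosen by three different rules. Bounding the weight takes nine claims, the last of which has three cases. We know of no other proof of this theorem. Later work on shortcuttings of low treewidth~\cite{LMST26} uses the same separator lemma and the same double recursion.

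\begin{question}
Is there a single elementary argument that gives lightness $O(kn^{2/k})$ for all $n$ and $k$?
\end{question}

Other metrics are reached in~\cite{BM25} through tree covers. An \emph{$L$-light $(\gamma,t)$-tree cover} of $M_X$ is a family of $\gamma$ weighted trees on $X$, each at most $L$ times as heavy as an MST, such that $\delta_X(u,v)\le\min_T\delta_T(u,v)\le t\cdot\delta_X(u,v)$ for all $u,v\in X$. The existence of such covers for doubling metrics is a substantial theorem of Chang et al.~\cite{CCLST25}, which in turn relies on spanners of constant lightness.

\subsection{Our contributions}

We answer the question by proving the main theorem of~\cite{BM25} from scratch in Section~\ref{sec:ub}.

\begin{restatable}{theorem}{ub}\label{thm:ub}
Let $n,k\ge1$ and let $T$ be a weighted tree on $n$ vertices. Then $M_T$ has a $1$-spanner with hop-diameter $k$ and lightness at most $16kn^{2/k}$.
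\end{restatable}

We eliminate vertices one at a time, and we keep each eliminated vertex joined to the at most two surviving vertices that enclose it. Suppose that a tree path loses all of its vertices. Just before the last one disappears, both ends of the path are joined to it, so their $2$-hop path is already present. Hence nothing remains to be done inside the eliminated parts. This removes the recursion within components, which is the source of the case analysis in~\cite{BM25}, and it also removes the centroid construction. The separator lemma is replaced by averaging: when $j$ vertices survive, one of them can be eliminated at a cost of $O(n/j^2)$ in lightness. Unlike the construction of~\cite{BM25}, ours consults the edge weights.

Two ingredients are borrowed. Spending two hops to pass to a smaller tree is the scheme of~\cite{Cha87,AS87}, and the size $n^{1-2/k}$ of the smaller tree is as in~\cite{BM25}. Deleting leaves and suppressing vertices of degree two are the rake and compress operations of Miller and Reif~\cite{MR85}; the subtrees with two boundary vertices that they produce are familiar as the clusters of top trees~\cite{AHLT05}.

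The reduction of~\cite{BM25} to tree covers follows as it does there (see Section~\ref{sec:other}).

\begin{restatable}{corollary}{reduction}\label{cor:reduction}
For all $k\ge1$, an $n$-point metric with an $L$-light $(\gamma,t)$-tree cover has a $t$-spanner with hop-diameter $k$ and lightness at most $16\gamma L\cdot kn^{2/k}$.
\end{restatable}

For doubling metrics, tree covers turn out to be unnecessary. In Section~\ref{sec:other} we prove the next theorem using only two elementary facts about nets.

\begin{restatable}{theorem}{doubling}\label{thm:doubling}
Let $k\ge1$ and $0<\eps<1$. An $n$-point metric of doubling dimension $d$ has a $(1+\eps)$-spanner with hop-diameter $k$ and lightness at most $(c/\eps)^{d+1}\cdot kn^{2/k}$, where $c$ is an absolute constant.
\end{restatable}

The corresponding factor in~\cite{BM25} is $\eps^{-O(d)}$. Lastly, in Section~\ref{sec:lb} we prove the matching lower bound for the \emph{uniform line metric}, which consists of $n$ equally spaced points on a line.

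\begin{restatable}{theorem}{lb}\label{thm:lb}
Let $H$ be a spanner of any stretch with hop-diameter $k$ for the uniform line metric on $n\ge2$ points. If $k\le\log_2n$, then $H$ has lightness at least $kn^{2/k}/140$. If $k\le C\log_2n$ for a constant $C$, then $H$ has lightness $\Omega_C(kn^{2/k})$.
\end{restatable}

The arXiv version of~\cite{BM25} states this bound for all $k\le n$, but a restriction on $k$ is needed: the path has hop-diameter $n-1$ and lightness $1$. In fact the bound fails whenever $k=\omega(\log n)$, since Theorem~\ref{thm:ub} with $\lceil\log_2n\rceil$ hops already gives lightness $O(\log n)=o(k)$.

\section{Upper bound for trees by greedy elimination}\label{sec:ub}

Here we prove the main theorem.
\ub*

For a subtree $R$ of $T$, write $|R|$ for its number of edges and $w(R)$ for its weight. Put $W=w(T)$. Every edge $uv$ that we create has weight $\delta_T(u,v)$.

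The construction is Algorithm~\ref{alg:ub}. It maintains a shrinking tree $S$, initially equal to $T$. The vertices of $S$ are \emph{live}, and the other vertices of $T$ are \emph{dead}. Cutting $T$ at every live vertex partitions its edges into subtrees, which we call \emph{pieces}. Thus two edges with a common endpoint are in the same piece exactly when that endpoint is dead. For a live vertex $x$, let $R_x$ be the union of the pieces that contain $x$. When $x$ dies, $R_x$ becomes a single piece and the other pieces do not change.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{Spanner}{$k,T$}
\State $n\gets|V(T)|$
\If{$n=1$ \textbf{or} $k=1$} \Return all pairs of distinct vertices of $T$
\EndIf
\State $m\gets\floor{n^{1-2/k}}$, \ $S\gets T$, \ $F\gets\emptyset$
\While{$S$ has more than $m$ vertices}
\State among the vertices of degree at most $2$ in $S$, pick $x$ minimizing $|R_x|\cdot w(R_x)$
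\State delete $x$ from $S$; if it had two neighbors, join them in $S$ \label{lin:delete}
\State add to $F$ all edges between a live and a dead vertex of the new piece $R_x$ \label{lin:add}
\EndWhile
\State\Return $F\cup{}$\Call{Spanner}{$k-2,S$}
\EndProcedure
\end{algorithmic}
\caption{Greedy elimination. If $k=2$, then $m=1$ and the recursive call returns no edges.}\label{alg:ub}
\end{algorithm}

The loop maintains three invariants.
\begin{enumerate}[label=(\alph*),nosep]
\item $S$ is a tree of weight at most $W$, and its distances agree with $\delta_T$.
\item Any two live vertices of a piece are adjacent in $S$. In particular, a piece has at most two live vertices.
\item Each dead vertex is joined in $F$ to every live vertex of its piece.
\end{enumerate}
They hold initially, when the pieces are single edges and no vertex is dead. Line~\ref{lin:delete} removes a leaf, or replaces two consecutive edges by one edge of the same total weight, so it preserves~(a). By~(b), the vertices of $R_x$ that stay live were neighbors of $x$ in $S$. If there are two of them, line~\ref{lin:delete} joins them, so (b) is preserved. Line~\ref{lin:add} restores~(c).

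The theorem is the combination of the following two lemmas.

\begin{lemma}\label{lem:hops}
\textsc{Spanner}$(k,T)$ returns a $1$-spanner of $M_T$ with hop-diameter $k$.
\end{lemma}
\begin{proof}
We use induction on $k$; the cases $n=1$ and $k=1$ are clear. Let $P$ be the path from $u$ to $v$ in $T$. Consider the last state of the loop in which $P$ has a live vertex, and let $a$ and $b$ be the first and the last live vertex of $P$ in that state. If $u\ne a$, then $u$ is dead and its piece contains $a$, so $ua\in F$ by~(c). Likewise $b=v$ or $bv\in F$.

If this state is not the final one, then $a=b$, because the next iteration kills only one vertex. If it is the final one, then $a,b\in V(S)$, and by~(a) and induction the recursive call joins them by a path of length $\delta_T(a,b)$ with at most $k-2$ edges. In both cases $u$ reaches $v$ by at most $k$ edges, of total length $\delta_T(u,a)+\delta_T(a,b)+\delta_T(b,v)=\delta_T(u,v)$.
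\end{proof}

\begin{lemma}\label{lem:weight}
The edges returned by \textsc{Spanner}$(k,T)$ weigh at most $16kn^{2/k}W$ in total.
\end{lemma}
\begin{proof}
We again use induction on $k$. If $n=1$ there are no edges, and if $k=1$ there are fewer than $n^2$ edges, each of weight at most $W$. Otherwise, consider the iteration that starts with $j>m$ live vertices. By~(b), each edge of $T$ lies in at most two of the subtrees $R_y$, so the Cauchy--Schwarz inequality gives
\[
\sum_{y\text{ live}}\sqrt{|R_y|\,w(R_y)}\;\le\;\sqrt{2n\cdot2W}.
\]
The degrees in $S$ are positive and their average is below $2$, so at least $(j+1)/2$ of them are at most $2$. The chosen vertex therefore satisfies $\sqrt{|R_x|\,w(R_x)}\le4\sqrt{nW}/(j+1)$. The new piece has $|R_x|+1$ vertices, at most two of them live. Hence line~\ref{lin:add} adds at most $2|R_x|$ edges, each of weight at most $w(R_x)$. Summing over the iterations,
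\[
w(F)\;\le\;\sum_{j>m}\frac{32nW}{(j+1)^2}\;\le\;\frac{32nW}{m+1}\;\le\;32n^{2/k}W.
\]
If $k=2$, we are done. If $k\ge3$, then by~(a) and induction the recursive call adds weight at most $16(k-2)m^{2/(k-2)}W\le16(k-2)n^{2/k}W$, and the total is at most $16kn^{2/k}W$.
\end{proof}

\section{Lower bound on the line by counting}\label{sec:lb}

We turn to the tightness of the tradeoff.
\lb*

Let $G$ be a graph whose vertices lie on a line. A \emph{gap} is the interval between two consecutive vertices, and its \emph{load} is the number of edges passing over it. Write $\hop(u,v)$ for the least number of edges on a path from $u$ to $v$. Bounding weight through load is an idea from~\cite{AWY05,DES10}; the latter paper proves that hop-radius $h<\log n$ forces lightness $\Omega(hn^{1/h})$. The next lemma expresses a tradeoff of this kind as a generating function. Its proof uses a standard device for linear layouts of trees, which is to delete a connected subgraph reaching both ends of the line.

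\begin{lemma}\label{lem:count}
Let $0<z<1$ and $q=\frac{1+z}{1-z}$. If $G$ is connected and all its loads are at most an integer $L\ge0$, then $\sum_vz^{\hop(x,v)}\le q^L$ for every vertex $x$.
\end{lemma}
\begin{proof}
We may replace $G$ by a breadth-first search tree rooted at $x$. We use induction on $L$. If $G$ is a single vertex, as it must be when $L=0$, then the sum is $1$. Otherwise let $Q$ be the union of the paths from $x$ to the leftmost and to the rightmost vertex. It passes over every gap, so deleting its edges leaves a forest with loads at most $L-1$. Each component of this forest contains exactly one vertex $y$ of $Q$, and by induction it contributes at most $z^{\hop(x,y)}q^{L-1}$ to the sum. Since $Q$ has at most two vertices at each positive depth, the sum is at most $(1+2z+2z^2+\cdots)\,q^{L-1}=q^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The lightness $\lambda$ of $H$ is the average load of its $n-1$ gaps, so at least half of the gaps have load at most $L=\floor{2\lambda}$. Close each remaining gap by identifying its endpoints, and discard loops and repeated edges. The result is a graph $G$ on $N\ge(n+1)/2$ points of a line, with all loads at most $L$ and all hop distances at most $k$.

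A middle gap of $G$ separates at least $(N^2-1)/4\ge n^2/16$ pairs $u<v$. For each such pair, one of the at most $L$ edges $xy$ over this gap, written with $x<y$, satisfies $\hop(u,x)+1+\hop(y,v)\le k$. So for every $0<z<1$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:count}
\frac{n^2}{16}\,z^k\;\le\;\sum_{xy}z\Big(\sum_uz^{\hop(u,x)}\Big)\Big(\sum_vz^{\hop(y,v)}\Big)\;\le\;Lz\,q^{2L}.
\end{equation}
If $k\le\log_2n$, take $z=2n^{-2/k}\le1/2$. Then $q\le1+4z\le e^{4z}$, and \eqref{eq:count} yields
\[
2^k\;\le\;16Lz\,e^{8Lz}\;\le\;e^{24Lz}\;\le\;\exp\big(96\lambda n^{-2/k}\big).
\]
Hence $\lambda\ge\frac{\ln2}{96}kn^{2/k}\ge kn^{2/k}/140$.

If $\log_2n<k\le C\log_2n$, take $z=2^{-1/C}$, so that $z^k\ge1/n$ and $q$ depends only on $C$. Now \eqref{eq:count} yields $n\le16Lq^{2L}\le(16q^2)^L$. Thus $\lambda=\Omega_C(\log n)$, while $kn^{2/k}\le4C\log_2n$.
\end{proof}

\section{From trees to other metrics}\label{sec:other}

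We first record the reduction of~\cite{BM25}.
\reduction*
\begin{proof}
Apply Theorem~\ref{thm:ub} to every tree of the cover and take the union, giving each edge its weight in $M_X$. This increases no weight, since $\delta_X\le\delta_T$. Each of the $\gamma$ trees contributes at most $16Lkn^{2/k}$ to the lightness. A pair $u,v$ is served by the spanner of a tree with $\delta_T(u,v)\le t\cdot\delta_X(u,v)$.
\end{proof}

The definition in~\cite{BM25} also lets the trees contain vertices outside $X$, which then appear in the spanner. This changes only the constant: deleting or suppressing such vertices while their degree is at most two leaves fewer than $2n$ vertices in each tree.

We now treat doubling metrics directly. The construction is a variant of the net-based spanners of~\cite{GGN06,CG09}.
\doubling*

\begin{proof}
Let $(X,\delta)$ be the metric, with $n\ge2$, and scale it so that an MST has weight $W=n/2$. We may assume that $k\le2\log_2n$. For a larger $k$ we use $k'=\floor{2\log_2n}$ hops instead, and note that $k'n^{2/k'}\le4k$. Thus $\ell=n^{2/k}\ge2$. Put $h=\floor{k/2}$. It suffices to obtain stretch $1+12\eps$, and then to replace $\eps$ by $\eps/12$.

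For each $r>0$ fix a \emph{net} $N(r)$, that is, a maximal set of points whose pairwise distances exceed $r$. Every point is within distance $r$ of $N(r)$. We use two standard facts.
\begin{itemize}[nosep]
\item $|N(r)|\le\max\{1,n/r\}$, because some tour of $N(r)$ has length at most $2W=n$.
\item A ball of radius $\rho r$, where $\rho\ge1$, contains at most $(4\rho)^d$ points of $N(r)$. Indeed, halving the radius $\lceil\log_2(2\rho)\rceil$ times covers it by at most that many balls of radius at most $r/2$.
\end{itemize}

\medskip\noindent\textit{Construction.}
Let $X_0=X$ and $X_j=N(\ell^j)$ for $1\le j\le h$, so that $|X_j|\le n/\ell^j$. For each $0\le j<h$ and each radius $r\in\{\ell^{j+1},\ell^{j+1}/2,\ell^{j+1}/4,\dots\}$, join every point of $X_j$ to all points of $N(r)$ within distance $6r/\eps$ of it. Then add a clique on $X_h$. Since $|X_h|\le\ell^{k/2-h}$, this clique is a single point if $k$ is even, and it has at most $\sqrt\ell$ points if $k$ is odd.

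\medskip\noindent\textit{Lightness.}
The radii used for a given $j$ sum to $2\ell^{j+1}$, so the edges added for this $j$ weigh at most
\[
\frac{n}{\ell^j}\cdot\Big(\frac{24}{\eps}\Big)^{d}\cdot\frac{12\,\ell^{j+1}}{\eps}\;=\;\Big(\frac{24}{\eps}\Big)^{d+1}\ell W.
\]
The clique weighs at most $\ell W$. As $h+1\le k$, the lightness is at most $(24/\eps)^{d+1}k\ell$.

\medskip\noindent\textit{Stretch and hops.}
Let $u\ne v$ and $D=\delta(u,v)$. Let $u_i$ and $v_i$ be points of $X_i$ nearest to $u$ and to $v$. Since $\delta(u_{i-1},u_i)\le2\ell^i$, the points $u_{i-1}$ and $u_i$ are equal or adjacent, and the same holds for $v_{i-1}$ and $v_i$. Let $j$ be the largest index in $\{1,\dots,h\}$ with $\ell^j\le\eps D$, or $j=0$ if there is none. Each of the walks $u=u_0,\dots,u_j$ and $v=v_0,\dots,v_j$ has at most $j$ edges, has length at most $\sum_{i=1}^j2\ell^i\le4\eps D$, and ends within distance $\eps D$ of its start. It remains to join $u_j$ to $v_j$ by at most $k-2j$ edges of total length at most $(1+4\eps)D$.

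If $j=h$, the clique does this. If $j<h$, then $k-2j\ge2$ and $\ell^{j+1}>\eps D$, so one of the radii used for $j$ satisfies $\eps D/2<r\le\eps D$. Take $x\in N(r)$ with $\delta(u,x)\le r$. Then $\delta(u_j,x)\le2\eps D$ and $\delta(x,v_j)\le(1+2\eps)D$. Both distances are below $3D<6r/\eps$, so $u_j,x,v_j$ is the required walk.
\end{proof}

\begin{thebibliography}{ADMSS95}

\bibitem[ADMSS95]{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
Euclidean spanners: short, thin, and lanky. In \textit{STOC}, 1995.

\bibitem[AHLT05]{AHLT05}
S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Maintaining information in fully dynamic trees with top trees. \textit{ACM Trans. Algorithms}, 2005.

\bibitem[AS87]{AS87}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.

\bibitem[AWY05]{AWY05}
P.~K. Agarwal, Y.~Wang, and P.~Yin.
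Lower bound for sparse Euclidean spanners. In \textit{SODA}, 2005.

\bibitem[BM25]{BM25}
S.~Bhore and L.~Milenkovi\'c.
Light spanners with small hop-diameter. In \textit{ICALP}, 2025. arXiv:2505.04536.

\bibitem[CCLST25]{CCLST25}
H.-C. Chang, J.~Conroy, H.~Le, S.~Solomon, and C.~Than.
Light tree covers, routing, and path-reporting oracles via spanning tree covers in doubling graphs. In \textit{STOC}, 2025. arXiv:2503.22669.

\bibitem[CG09]{CG09}
T.-H.~H. Chan and A.~Gupta.
Small hop-diameter sparse spanners for doubling metrics. \textit{Discrete Comput. Geom.}, 2009.

\bibitem[Cha87]{Cha87}
B.~Chazelle.
Computing on a free tree via complexity-preserving mappings. \textit{Algorithmica}, 1987.

\bibitem[DES10]{DES10}
Y.~Dinitz, M.~Elkin, and S.~Solomon.
Low-light trees, and tight lower bounds for Euclidean spanners. \textit{Discrete Comput. Geom.}, 2010. Preliminary version: arXiv:0801.3581.

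\bibitem[ES15]{ES15}
M.~Elkin and S.~Solomon.
Optimal Euclidean spanners: really short, thin, and lanky. \textit{J. ACM}, 2015. arXiv:1207.1831.

\bibitem[FL22]{FL22}
A.~Filtser and H.~Le.
Low treewidth embeddings of planar and minor-free metrics. In \textit{FOCS}, 2022.

\bibitem[GGN06]{GGN06}
J.~Gao, L.~J. Guibas, and A.~Nguyen.
Deformable spanners and applications. \textit{Comput. Geom.}, 2006.

\bibitem[LMST26]{LMST26}
H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Tree-like shortcuttings of trees. In \textit{SoCG}, 2026. arXiv:2510.14918.

\bibitem[MR85]{MR85}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application. In \textit{FOCS}, 1985.

\bibitem[SE14]{SE14}
S.~Solomon and M.~Elkin.
Balancing degree, diameter, and weight in Euclidean spanners. \textit{SIAM J. Discrete Math.}, 2014. arXiv:1108.6022.

\end{thebibliography}

\end{document}
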